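\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\vspan}{span}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathsf{T}}

\title{Sweeping words via bordered matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Klep and \v Spenko proved that if $g^{2d}\geq n^2$, then the words of length $2d$ in $g$ generic $n\times n$ matrices over an infinite field span the full matrix algebra. We give a short proof by elementary linear algebra. It rests on one observation: by bordering the matrices, one can multiply their size by $g$ at the cost of two more letters. The argument treats all $g$, all $n$ and all characteristics at once, and it produces symmetric matrices.
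\end{abstract}

\maketitle

\section{Introduction}

Let $\F$ be a field. The {\bf length} of a generating set $S$ of the algebra $M_n(\F)$ is the least $\ell$ such that the products of at most $\ell$ elements of $S$ span $M_n(\F)$.

Paz \cite{Paz} conjectured that the length never exceeds $2n-2$. His quadratic bound was lowered to $O(n^{3/2})$ by Pappacena \cite{Pap} and to $O(n\log n)$ by Shitov \cite{Shi}, and a linear bound appears in the recent preprint \cite{VGSA}. Typical generating sets have much smaller length. Klep and \v Spenko \cite{KS} showed that for $g\geq2$ generic matrices the words of length $2\lceil\log_g n\rceil$ already span $M_n(\F)$. This extends a result of Rosenthal \cite{Ros} on words of length two. It also confirms, up to rounding, an expectation from the theory of matrix product states \cite{PVWC}; see Jia and Capel \cite{JC}.

The proof in \cite{KS} expands an $n^2\times n^2$ determinant in the entries of generic matrices and exhibits a monomial that cannot cancel. For this, a recursively defined multigraph is shown to have exactly one partition into walks with prescribed endpoints and labels. The case where $n$ is a power of $g$ comes first, and the other sizes are deduced from it. The account in \cite{JC} refers to \cite{KS} for the nonvanishing of the determinant, and we know of no other proof.

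In this note we prove the theorem of Klep and \v Spenko (Theorem \ref{thm:words}) without graphs and without expanding a determinant. The key step is Lemma \ref{lem:border}: if words of length $\ell$ can span $M_m(\F)$ and $m\leq n\leq gm$, then words of length $\ell+2$ can span $M_n(\F)$. We add rows and columns to the given matrices and scale them by a parameter. To leading order in this parameter, the border affects only the first and the last letter of a word. The $\ell$ inner letters then supply all of $M_m(\F)$, and the two outer letters spread it over $M_n(\F)$.

The shape of this induction is due to Klep and \v Spenko. Their graphs grow by joining new vertices to old ones, and they analyze walks by deleting the first and the last edge \cite[Subsection 3.1]{KS}. Our contribution is the scaling, which allows the induction to run on the spanning property itself, so that no monomials or walks need to be tracked.

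Section \ref{sec:main} fixes notation and states the results. Section \ref{sec:proofs} contains the bordering construction and the proofs.

\section{Main results}\label{sec:main}

\subsection{Notation and preliminaries}
From now on $\F$ is an infinite field and $g\geq 2$. We write $I_n$ for the $n\times n$ identity matrix and $X^\T$ for the transpose of $X$.

\subsubsection{Words}
Let $\langle x_1,\dots,x_g\rangle_\ell$ be the set of words of length $\ell$ in noncommuting letters $x_1,\dots,x_g$. For $A=(A_1,\dots,A_g)\in M_n(\F)^g$ put
\[
W_\ell(A)=\vspan\{w(A)\mid w\in\langle x_1,\dots,x_g\rangle_\ell\}.
\]
The empty word evaluates to $I_n$, so $W_0(A)=\F I_n$. In the terminology of \cite{KS}, a family of words {\bf sweeps} $M_n(\F)$ if its values at some $A\in M_n(\F)^g$ span $M_n(\F)$. It is {\bf $M_n(\F)$-locally linearly independent} if its values at some such $A$ are linearly independent.

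\subsubsection{Perturbing a spanning set}
Our only tool is the following standard fact.

\begin{lemma}\label{lem:perturb}
If a family of matrices in $M_n(\F[t])$ spans $M_n(\F)$ when evaluated at $t=0$, then it also does so at some nonzero $t=\tau\in\F$.
\end{lemma}

\begin{proof}
Choose $n^2$ members that form a basis at $t=0$. The determinant of their coordinate vectors is a nonzero polynomial in $t$. As $\F$ is infinite, some $\tau\neq0$ is not a root.
\end{proof}

\subsection{Main result on words}
The following statement comprises Theorem 2.2, Corollary 2.4 and Remark 3.4(a) of \cite{KS}.

\begin{theorem}[Klep--\v Spenko]\label{thm:words}
Let $n\geq1$ and $d\geq0$ be integers with $n\leq g^d$, for instance $d=\lceil\log_g n\rceil$. Then $W_{2d}(A)=M_n(\F)$ for some $g$-tuple $A$ of symmetric $n\times n$ matrices over $\F$. In particular, $\langle x_1,\dots,x_g\rangle_{2d}$ contains $n^2$ words that are $M_n(\F)$-locally linearly independent.
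\end{theorem}

\subsubsection{Length of a generic tuple}
As in \cite{KS}, a single example settles the generic case.

\begin{corollary}\label{cor:generic}
Let $d=\lceil\log_g n\rceil$. The tuples $A$ with $W_{2d}(A)=M_n(\F)$ form a nonempty Zariski open subset of $M_n(\F)^g$. Each of them generates $M_n(\F)$ and has length at most $2d$.
\end{corollary}

\section{Proofs}\label{sec:proofs}

We first prove the inductive step, and then deduce the results of Section \ref{sec:main}.

\subsection{Bordering}

\begin{lemma}\label{lem:border}
Let $\ell\geq0$ and $1\leq m\leq n\leq gm$. If $W_\ell(B)=M_m(\F)$ for some $g$-tuple $B$ of symmetric $m\times m$ matrices, then $W_{\ell+2}(A)=M_n(\F)$ for some $g$-tuple $A$ of symmetric $n\times n$ matrices.
\end{lemma}

\begin{proof}
We may assume that the $m\times gm$ matrix $(B_1\ \cdots\ B_g)$ has rank $m$. For $\ell\geq1$ this is automatic, since $I_m\in W_\ell(B)\subseteq\sum_i B_iM_m(\F)$. For $\ell=0$ we have $m=1$ and can take every $B_i$ to be $1$.

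Since $m\leq n\leq gm$, we can append $n-m$ rows to obtain an $n\times gm$ matrix
\[
C=\begin{pmatrix}C_1&\cdots&C_g\end{pmatrix}
=\begin{pmatrix}B_1&\cdots&B_g\\ R_1&\cdots&R_g\end{pmatrix}
\]
of rank $n$. As $C$ has a right inverse, $C\,M_{gm}(\F)\,C^\T=M_n(\F)$. Splitting the middle factor into $m\times m$ blocks gives
\begin{equation}\label{eq:span}
M_n(\F)=\sum_{i,j=1}^g C_i\,M_m(\F)\,C_j^\T=\sum_{i,j=1}^g C_i\,W_\ell(B)\,C_j^\T .
\end{equation}

Define the symmetric $n\times n$ matrices
\[
Z_i=\begin{pmatrix}B_i&R_i^\T\\ R_i&0\end{pmatrix},\qquad
D_t=\begin{pmatrix}I_m&0\\ 0&tI_{n-m}\end{pmatrix},
\]
and consider the products
\begin{equation}\label{eq:products}
Z_{i_0}D_t^2Z_{i_1}D_t^2\cdots D_t^2Z_{i_{\ell+1}},\qquad 1\leq i_0,\dots,i_{\ell+1}\leq g.
\end{equation}
If $J$ consists of the first $m$ columns of $I_n$, then
\[
D_0^2=JJ^\T,\qquad Z_iJ=C_i,\qquad J^\T Z_iJ=B_i,\qquad J^\T Z_i=C_i^\T.
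\]
So at $t=0$ the products \eqref{eq:products} equal $C_{i_0}B_{i_1}\cdots B_{i_\ell}C_{i_{\ell+1}}^\T$, and these span $M_n(\F)$ by \eqref{eq:span}. By Lemma \ref{lem:perturb}, the products \eqref{eq:products} also span $M_n(\F)$ at some $t=\tau\neq0$.

The matrices $A_i=D_\tau Z_iD_\tau$ are symmetric and satisfy
\[
A_{i_0}A_{i_1}\cdots A_{i_{\ell+1}}
=D_\tau\bigl(Z_{i_0}D_\tau^2Z_{i_1}D_\tau^2\cdots D_\tau^2Z_{i_{\ell+1}}\bigr)D_\tau .
\]
Since $D_\tau$ is invertible, $W_{\ell+2}(A)=D_\tau M_n(\F)D_\tau=M_n(\F)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:words}}

\begin{proof}[Proof of Theorem \ref{thm:words}]
We use induction on $d$. If $d=0$, then $n=1$ and $W_0(A)=M_1(\F)$ for every $A$. If $d\geq1$, put $m=\lceil n/g\rceil$. Then $m\leq g^{d-1}$, so $W_{2d-2}(B)=M_m(\F)$ for some tuple $B$ of symmetric matrices. As $m\leq n\leq gm$, Lemma \ref{lem:border} gives a tuple $A$ of symmetric matrices with $W_{2d}(A)=M_n(\F)$.

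For the last assertion, choose a basis of $M_n(\F)$ among the matrices $w(A)$ with $w\in\langle x_1,\dots,x_g\rangle_{2d}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:generic}]
Form the $n^2\times g^{2d}$ matrix whose columns are the coordinate vectors of the $w(A)$, $w\in\langle x_1,\dots,x_g\rangle_{2d}$. We have $W_{2d}(A)=M_n(\F)$ exactly when one of its minors of order $n^2$ is nonzero. These minors are polynomials in the entries of $A$, so the set in question is Zariski open. It is nonempty by Theorem \ref{thm:words}. The bound on the length follows from the definition.
\end{proof}

\begin{remark}
(a) The proof also works over large finite fields. Each determinant that arises when Lemma \ref{lem:perturb} is applied to \eqref{eq:products} has degree at most $2(\ell+1)n^2$, and $\ell\leq 2d-2$ throughout the induction. Hence Theorem \ref{thm:words} holds over every field with more than $4dn^2$ elements.

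(b) If $n=g^d$, the $n^2$ words in Theorem \ref{thm:words} are all the words of length $2d$. For smaller $n$ we extract them from a spanning set, whereas the proof in \cite{KS} goes beyond the statement and names a particular choice.

(c) Lemma \ref{lem:border} remains true if ``symmetric'' is deleted from both the hypothesis and the conclusion. Indeed, stacking the $B_i$ vertically also gives a matrix of rank $m$. Append columns to get a $gm\times n$ matrix $C'$ of rank $n$ with block rows $C_i'=(B_i\ \ R_i')$, and replace $C^\T,C_i^\T,R_i^\T$ by $C',C_i',R_i'$ in the proof. When $m^2\leq g$, the matrix units show that words of length $1$ sweep $M_m(\F)$. Starting the induction there, we find that words of length $2d+1$ sweep $M_n(\F)$ whenever $n\leq\lfloor\sqrt g\rfloor\,g^d$. It is asked in \cite{KS} whether $n^2\leq g^{2d+1}$ suffices. Our argument does not settle this when $g$ is not a square.
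\end{remark}

\end{document}
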